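\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\sg}{\sigma}
\newcommand{\bone}{{\mathbf 1}}
\newcommand{\en}[1]{\mu_{\langle #1\rangle}}
\newcommand{\enp}[2]{\mu^{#1}_{\langle #2\rangle}}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Mutual singularity of energy measures]{Mutual singularity of $p$-energy measures on the Sierpinski carpet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the $p$-energy measures and the $q$-energy measures on the standard Sierpinski carpet are mutually singular whenever $1<p<q<\infty$.
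This settles a problem of M.~Murugan and R.~Shimizu [Comm.\ Pure Appl.\ Math.\ \textbf{78} (2025)].
\end{abstract}
\maketitle

\section{Introduction}
The $p$-energy measure of a function $f$ on a fractal is the substitute for the measure $|\nabla f|^p\,dx$.
On $\R^d$, one reference measure serves for all exponents $p$.
Fractals behave differently.
For $p=2$, energy measures are singular with respect to the Hausdorff measure, as Kusuoka~\cite{Ku} showed for the Sierpinski gasket and Hino~\cite{Hi05} for the Sierpinski carpet.
A self-similar $p$-energy on the carpet was constructed by Shimizu~\cite{Sh} and Kigami~\cite{Ki} for $p$ above the Ahlfors regular conformal dimension, and by Murugan and Shimizu~\cite{MS} for all $p\in(1,\infty)$.
One of the open problems listed in \cite{MS} is whether the energy measures for two different exponents are mutually singular.
The closest result is that of Kajino and Shimizu, announced in \cite{KS}, who obtain this singularity on strongly symmetric post-critically finite sets from the behavior of harmonic functions at boundary points; see \cite{AES} for related phenomena on Laakso-type spaces.
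The carpet is infinitely ramified, the local exponents of its harmonic functions are unknown, and to our knowledge the question has not been decided for any pair of exponents.

We prove here that singularity holds on the carpet for every pair (Theorem~\ref{thm:main}).
The starting point is the idea by which Hino~\cite{Hi08} determined the martingale dimension of nested fractals.
A Radon--Nikodym derivative between energy measures is almost constant on small cells around a typical point, so it may be tested along exceptional words on which harmonic functions are understood.
In \cite{Hi08} these are the words $ii\cdots i$.
We use the words that follow the side of a hole and the words that follow the midline of a cell.
Along each of these two lines, certain sums of powers of the energy measure can be estimated.
If a $p$-harmonic function and a $q$-harmonic function had the same energy measure, the two lines would yield opposite inequalities between the scaling constants of the two energies.

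Several tools come from elsewhere.
Blow-ups of harmonic functions on the carpet were used in \cite{Hi05,Hi13}, and for general $p$ in \cite{Ya}.
Reflection and folding arguments go back to \cite{BB,BBKT}.
For $p=2$, exponential decay of the energy near a side appears in \cite{HK}; what we need is that the rate is smaller than $1/2$.
The facts in Sections~2 and~3 are essentially known (compare \cite{Hi13,MS,Ya}), and we derive them from the main theorems of \cite{MS} in the form required.

Section~2 fixes the setting, and Section~3 treats harmonic functions.
The key estimates along the two lines are proved in Sections~4 and~5.
They are combined in Section~6 to give the main theorem, on which we comment in Section~7.

\section{Framework}
Let $S=\{0,1,2\}^2\setminus\{(1,1)\}$ and $F_i(z)=(z+i)/3$ for $i\in S$ and $z=(x,y)\in\R^2$.
The Sierpinski carpet $K$ is the nonempty compact set with $K=\bigcup_{i\in S}F_i(K)$.
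For $w\in W_n=S^n$, put $F_w=F_{w_1}\circ\cdots\circ F_{w_n}$ and $K_w=F_w(K)$.
The squares $F_w((1/3,2/3)^2)$ are called holes.
Let $m$ be the self-similar probability measure with equal weights, and let $f_A$ be the $m$-average of $f$ over $A$.
We write $K^{\mathrm{int}}=K\cap(0,1)^2$, $\sg(x,y)=(x,1-y)$, $\tau(x,y)=(1-x,y)$ and $[a]_c=(-c)\vee(a\wedge c)$.

Until Section~6, we fix $p\in(1,\infty)$, put $p'=p/(p-1)$, and usually omit $p$ from the notation.
By \cite[Theorems~1.1 and~1.2]{MS}, there is $\rho=\rho_p>0$ such that the space
\[
\cF=\cF_p=\Bigl\{f\in L^p(K,m)\Bigm| \sup_n\rho^n\sum_{w,w'\in W_n,\ K_w\cap K_{w'}\ne\emptyset}|f_{K_w}-f_{K_{w'}}|^p<\infty\Bigr\}
\]
carries an energy $\cE=\cE_p$ and Borel measures $\en f=\enp pf$ on $K$, $f\in\cF$, with the following properties.
\begin{enumerate}
\item[(E1)] $\cE^{1/p}$ is a uniformly convex seminorm that vanishes on constants, and $\|f-f_K\|_{L^p}^p\le C\cE(f)$. With the norm $\|\cdot\|_{L^p}+\cE^{1/p}$, the space $\cF$ is a reflexive Banach space.
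\item[(E2)] $\cF\cap C(K)$ is dense in $\cF$ and in $C(K)$. If $f\in\cF$ and $\phi\colon\R\to\R$ is $1$-Lipschitz, then $\phi\circ f\in\cF$ and $\cE(\phi\circ f)\le\cE(f)$.
\item[(E3)] If $f\in\cF$, then $f\circ F_i\in\cF$ for $i\in S$, and $f\circ\Phi\in\cF$ for each symmetry $\Phi$ of the square. If $f\in C(K)$ and $f\circ F_i\in\cF$ for all $i$, then $f\in\cF$.
\item[(E4)] $\en f(K)=\cE(f)$, and $f\mapsto\en f(A)^{1/p}$ is a seminorm for each Borel set $A$.
\item[(E5)] $\en f=\rho\sum_{i\in S}(F_i)_*\en{f\circ F_i}$ and $\en f=\Phi_*\en{f\circ\Phi}$.
\end{enumerate}
We often use the following consequence of (E1).
\begin{enumerate}
\item[(W)] If $f_k\to f$ in $L^p$ and $\sup_k\cE(f_k)<\infty$, then $f_k\to f$ weakly in $\cF$ and $\cE(f)\le\liminf_k\cE(f_k)$. If moreover $\limsup_k\cE(f_k)\le\cE(f)$, then $f_k\to f$ in $\cF$.
\end{enumerate}
By (E4), convergence in $\cF$ implies convergence of energy measures in total variation.
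We also have
\begin{equation}\label{eq:rholow}
\rho\ge3^p/8.
\end{equation}
Indeed, otherwise the coordinate function $x$ belongs to $\cF$, and (E5) gives $\cE(x)=8\rho3^{-p}\cE(x)$, hence $\cE(x)=0$.

A \emph{complex} is a finite union $X$ of translates $K+z$, $z\in\Z^2$, such that any two of them that have only a corner in common both share a side with a third.
The $n$-cells of $X$ are the sets $Q=K_w+z$ with $w\in W_n$, and $F_Q\colon K\to Q$ is the corresponding homothety.
The $(n+1)$-cells in $Q$ are its children.
By induction, the $n$-cells satisfy the same condition on corners.
We freely magnify a union of $n$-cells satisfying this condition to a complex, possibly applying a symmetry of the square; all energies are then multiplied by $\rho^{-n}$.

Let $\cC(X)$ be the set of $f\in C(X)$ with $f\circ F_Q\in\cF$ for all $0$-cells $Q$, or equivalently for all $n$-cells.
Let $\cF(X)$ be its closure in the product of the copies of $\cF$.
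We define $m$, $\cE(f)$ and $\en f$ on $X$ by summing over the $0$-cells.
For $U$ open in $X$, let $\cC_0(U)$ consist of the $f\in\cC(X)$ with compact support in $U$.

\begin{lem}\label{lem:glue}
Let $f,g\in\cC(X)$.
\begin{enumerate}
\item If $G\subset X$ is open and $f=0$ on its boundary in $X$, then $f\bone_G\in\cC(X)$ and $\cE(f\bone_G)\le\en f(G)$.
\item If $f-g$ is constant on a Borel set $A$, then $\en f(A)=\en g(A)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $f_\eps=(f-[f]_\eps)\bone_G$.
For large $n$, every $n$-cell on which $f_\eps\not\equiv0$ lies in $G$.
Thus $f_\eps\in\cC(X)$ and $\cE(f_\eps)\le\en f(G)$ by (E2), (E3) and (E5), and (1) follows from (W).
If $f-g=c$ on $A$, we apply (1) to $f-g-c$ and $G=\{f-g\ne c\}$.
This gives $\en{f-g}(A)=0$, and (2) follows from (E4).
\end{proof}

In particular, for functions in $\cC(X)$,
\begin{equation}\label{eq:swap}
\en{\tilde f}+\en{\tilde g}=\en f+\en g\quad\text{if }\{\tilde f(z),\tilde g(z)\}=\{f(z),g(z)\}\text{ for all }z,
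\end{equation}
and $\cE([f]_g)\le\cE(f)+\cE(g)$ if $g\ge0$.
For $f\in\cC(K)$, the folded function
\[
f^\flat(x,y)=f(x,y\vee(1-y))
\]
equals $f\circ\sg+(f-f\circ\sg)\bone_{\{y>1/2\}}$, so it belongs to $\cC(K)$.
Its energy measure is $\sg$-invariant and agrees with $\en f$ on $\{y\ge1/2\}$.

\begin{lem}\label{lem:null}
Energy measures do not charge the sides or the horizontal and vertical midlines of any cell.
In particular, $\en f(Q)=\rho^n\cE(f\circ F_Q)$ for each $n$-cell $Q$.
\end{lem}
\begin{proof}
By (E2), (E4) and (E5), it suffices to treat $f\in\cC(K)$ and the lines $\{y=0\}$ and $\{y=1/2\}$.
Define $f_n$ by replacing $f\circ F_Q$ with $(f\circ F_Q)^\flat$ on each $n$-cell $Q$ meeting $\{y=0\}$.
Then $f_n\in\cC(K)$, $f_n\to f$ uniformly, and
\[
\cE(f_n)\le\cE(f)-\en f(\{y=0\})+2\en f(\{0<y\le3^{-n}\}).
\]
Hence $\en f(\{y=0\})=0$ by (W).
For the other line, we may assume $f=f^\flat$.
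On each $n$-cell $Q$ meeting it, replace $f\circ F_Q$ with $(f\circ F_{Q'}\circ\sg)^\flat$, where $Q'$ is the $n$-cell directly above $Q$.
The new energy in these cells is at most $2\en f(\{0<y-1/2\le2\cdot3^{-n}\})$, and we conclude as before.
\end{proof}

\begin{lem}\label{lem:trace}
Let $X$ be a connected complex and $\delta>0$.
There is $C$ such that, for $f\in\cC(X)$ and every continuum $\gamma\subset X$ of diameter at least $\delta$,
\[
\|f-f_X\|_{L^p}+\min_\gamma|f-f_X|\le C\cE(f)^{1/p}.
\]
\end{lem}
\begin{proof}
For $f\in\cC(K)$, comparing the averages over a decreasing sequence of cells by (E1) gives
\[
|f(z)-f_K|\le C\sum_{n\ge0}\Bigl(\sum_{w\in W_n}\bone_{K_w}(z)\cE(f\circ F_w)\Bigr)^{1/p}.
\]
If a measure $\nu$ on $K$ has mass at most one and $\nu(K_w)\le A3^{-n}$ for all $n$ and $w\in W_n$, then
\[
\int|f-f_K|\,d\nu\le C(A\cE(f))^{1/p}\sum_{n\ge0}(3\rho)^{-n/p}.
\]
The series converges by \eqref{eq:rholow}.
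Taking the length measure on a side, we control the difference of the averages over two adjacent $0$-cells, which proves the bound on $\|f-f_X\|_{L^p}$.
One projection of $\gamma$, say the first, contains an interval of length $\delta/2$.
Let $\nu$ be the image of the uniform distribution on this interval under $x\mapsto(x,\min\{y\mid(x,y)\in\gamma\})$.
The last display, applied in each $0$-cell, proves the remaining bound.
\end{proof}

By (E2), we can fix $\eta\in\cC(K)$ with $0\le\eta\le1$, $\eta\circ\tau=\eta$, $\eta=0$ on $\{y=0\}$ and $\eta=1$ on $\{y=1\}$.
Given a function $a$ on the corners of the $n$-cells of $X$, we define $I_na\in\cC(X)$ on an $n$-cell $Q$ as follows.
On a child containing a corner of $Q$, it equals the value of $a$ at that corner.
Any other child lies between two such children, and there we interpolate between the two values by an affine function of $\eta(x,y)$ or of $\eta(y,x)$.
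Then
\begin{equation}\label{eq:interp}
\cE(I_na)\le C\rho^n\sum_Q\ \max_{z,z'\text{ corners of }Q}|a(z)-a(z')|^p.
\end{equation}
This construction also provides cutoff functions, and it approximates each $\ph\in C_c(U)$ uniformly by elements of $\cC_0(U)$ supported near the support of $\ph$.

\section{Properties of harmonic functions}
We call $u\in\cF(X)$ \emph{harmonic} in an open set $U\subset X$ if $\cE(u+\ph)\ge\cE(u)$ for all $\ph\in\cC_0(U)$.
For an $n$-cell $Q$, let $Q^*$ be the union of the $n$-cells meeting $Q$, and let $Q^+$ be the union of $R^*$ over the children $R$ of $Q$.
Let $Q^\circ$ be the intersection of $X$ with the open square of side $3^{1-n}$ concentric with $Q$.
Thus $Q\subset Q^+\subset Q^\circ\subset Q^*$.
The essential oscillation of $u$ on $A$ is written $\osc(u,A)$.

\begin{lem}\label{lem:reg}
There are $C>0$ and $\kappa\in(0,1)$, depending only on $p$, such that if $Q$ is an $n$-cell and $u$ is harmonic in $Q^\circ$, then
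\begin{align}
\osc(u,Q^+)^p&\le C\rho^{-n}\en u(Q^*),\label{eq:osc}\\
\en u(Q)&\le C\rho^n\osc(u,Q^*)^p,\label{eq:cacc}\\
\osc(u,R^*)&\le C\kappa^j\osc(u,Q^*)\quad\text{for each $(n+j)$-cell }R\subset Q.\label{eq:holder}
\end{align}
In particular, a function that is harmonic in $U$ is continuous in $U$.
\end{lem}
\begin{proof}
We may assume that $n=0$ and $X=Q^*$, and also that $X\ne Q$, since otherwise $u$ is constant.
There are finitely many such $X$ up to translation.
Take $u_k\in\cC(X)$ converging to $u$.
By the triangle inequality, there are $\delta_k\to0$ with
\begin{equation}\label{eq:almost}
\cE(u_k)\le\cE(u_k+\ph)+\delta_k,\qquad\ph\in\cC_0(Q^\circ).
\end{equation}
We first show the following.
\begin{itemize}
\item[$(*)$] If, for large $k$, the set $\{u_k>t\}$ contains no continuum of diameter at least $1/2$, then $u\le t$ a.e.\ on $Q^+$.
\end{itemize}
Let $G_k$ be the union of the components of $\{u_k>t\}$ that meet $Q^+$.
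Since $X$ is locally path connected, $\ph_k=(u_k-t)\bone_{G_k}\in\cC_0(Q^\circ)$.
Lemma~\ref{lem:glue} gives $\cE(u_k-\ph_k)=\cE(u_k)-\cE(\ph_k)$, so $\cE(\ph_k)\le\delta_k$.
As $\ph_k$ vanishes on a side in $X\setminus Q^\circ$, Lemma~\ref{lem:trace} yields $\ph_k\to0$ in $L^p$.
This proves $(*)$.
Combining $(*)$ for $\pm u$ with Lemma~\ref{lem:trace}, we obtain \eqref{eq:osc}.

For the other assertions, let $0\le u\le1$.
By (E2) and (W), we may take $0\le u_k\le1$.
Fix $\chi\in\cC_0(Q^\circ)$ with $0\le\chi\le1$ and $\chi=1$ on $Q^+$.
The competitor $u_k\vee s\chi$ in \eqref{eq:almost} gives
\begin{equation}\label{eq:level}
\en{u_k}(Q^+\cap\{u_k<s\})\le s^p\cE(\chi)+\delta_k,\qquad s>0.
\end{equation}
The choice $s=2$ proves \eqref{eq:cacc}.

Let $R$ be a child of $Q$.
Replacing $u$ with $1-u$ if necessary, assume that $u\ge1/2$ on at least half of $R^*$ in measure.
Put
\[
g_k=\frac1N\sum_{j=1}^N\bigl((2-2^{j+1}u_k)^+\wedge1\bigr).
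\]
The summands vary on disjoint sets, so \eqref{eq:level} gives $\en{g_k}(R^*)\le CN^{1-p}+o(1)$.
The $L^p$-limit of $g_k$ vanishes on half of $R^*$.
By Lemma~\ref{lem:trace}, if $N=N(p)$ is large, then for large $k$ the set $R^*\cap\{g_k=1\}$ contains no continuum of diameter at least $1/6$.
Hence $(*)$, applied to $-u$ and $R$, gives $u\ge2^{-N-1}$ on $R^+$.
The oscillation therefore drops by a fixed factor every two levels, which is \eqref{eq:holder}.
\end{proof}

We call $f\in\cC(K)$ \emph{tame} if $\sup_n\rho^n\sum_{w\in W_n}\osc(f,K_w)^p<\infty$.
This property passes to $f\circ F_w$.
By \eqref{eq:osc}, if $u$ is harmonic in $K^{\mathrm{int}}$ and $K_w\subset K^{\mathrm{int}}$, then $u\circ F_w$ is tame.

\begin{lem}\label{lem:compact}
Let $\{u_k\}$ be a bounded sequence in $\cF(X)$ of functions harmonic in $U$.
Then there are $u\in\cF(X)$ and a subsequence along which $u_k\circ F_Q\to u\circ F_Q$ uniformly and in $\cF$ for every cell $Q\subset U$.
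\end{lem}
\begin{proof}
By Lemma~\ref{lem:reg}, a subsequence converges to some $u$ weakly in $\cF(X)$ and locally uniformly in $U$.
Let $\chi\in\cC_0(U)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $Q$.
Let $\eps_k$ be the maximum of $|u-u_k|$ on the support of $\chi$.
The competitor $u_k+[u-u_k]_{\eps_k\chi}$ equals $u$ on
\[
A_k=\{\chi>0,\ |u-u_k|\le\eps_k\chi\}\supset Q
\]
and equals $u_k\pm\eps_k\chi$ elsewhere.
By Lemma~\ref{lem:glue}(2) and (E4), we get $\en{u_k}(A_k)\le\en u(A_k)+o(1)$.
Shrinking $\{\chi>0\}$ to $Q$ gives $\limsup_k\en{u_k}(Q)\le\en u(Q)$, and (W) applies.
\end{proof}

\begin{lem}\label{lem:dense}
Each $f\in\cF$ is the limit in $\cF$ of functions $f_n$ such that $f_n\circ F_w$ is harmonic in $K^{\mathrm{int}}$ for all $w\in W_n$.
\end{lem}
\begin{proof}
Let $\cF_0$ be the closure of $\cC_0(K^{\mathrm{int}})$.
Lemma~\ref{lem:trace} gives $\|\ph\|_{L^p}^p\le C\cE(\ph)$ on $\cF_0$.
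Define $f_n$ by letting $f_n\circ F_w$ minimize $\cE$ on $f\circ F_w+\cF_0$.
Then $f_n\in\cF$, because an element of $\cF_0$ transplanted to a cell extends by zero to an element of $\cF$.
Moreover, $\cE(f_n)\le\cE(f)$ and $\|f_n-f\|_{L^p}^p\le C(8\rho)^{-n}\cE(f_n-f)\to0$.
Now use (W).
\end{proof}

We next estimate the potential between two opposite sides.
The stacked function $H$ in the proof is the one considered in \cite{Ka}.

\begin{lem}\label{lem:potential}
Among the $f\in\cC(K)$ with $f=0$ on $\{y=0\}$ and $f=1$ on $\{y=1\}$, there is a unique minimizer $h$ of $\cE$.
It satisfies $h\circ\tau=h$, $0\le h\le1$, and $h\le1/3$ on $\{y\le1/3\}$.
Moreover,
\begin{equation}\label{eq:rhoup}
2\rho\le3^{p-1}.
\end{equation}
\end{lem}
\begin{proof}
Let $\cT$ be the closure of the set of $\ph\in\cC(K)$ with $\ph(0,\cdot)=\ph(1,\cdot)$ and $\ph(\cdot,0)=\ph(\cdot,1)$.
Let $h$ be the minimizer of $\cE$ on $\eta+\cT$ with mean $1/2$.
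Its uniqueness gives $h\circ\tau=h$ and $h+h\circ\sg=1$.
Extend $h$ to a $3\times3$ block of translates centered at $K$ by $h(x+i,y+j)=h(x,y)+j$.
For a $1$-cell $Q\subset K$, the cells in $Q^*$ are distinct modulo $\Z^2$.
Periodizing test functions therefore shows that the extension is harmonic in $Q^\circ$.
It is thus continuous near $K$, and $h(x,1)=h(x,0)+1$.
It follows that $h$ has the required boundary values.
For any $f$ as in the statement, $(f+f\circ\tau)/2\in\eta+\cT$, whence $\cE(f)\ge\cE(h)$.
Uniqueness follows from strict convexity, and $0\le h\le1$ from (E2).

Consider a continuous function on a column of three cells, equal to $0$ at the bottom and $1$ at the top.
Let $f_1,f_2,f_3\in\cF$ be its magnified pieces, listed from below.
Then $f_1-f_2\circ\sg+f_3$ competes with $h$, so
\begin{equation}\label{eq:column}
\cE(f_1)+\cE(f_2)+\cE(f_3)\ge3^{1-p}\cE(h).
\end{equation}
Applying this to $h$ on the left and right columns of $K$ gives \eqref{eq:rhoup}.

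Define $H\in\cC(K)$ by $H\circ F_{(i,j)}=(h+j)/3$.
Since $h=H=1/2$ on $\{y=1/2\}$, the function $\ph=(h-H)^+\bone_{\{y<1/2\}}$ is in $\cC(K)$.
We claim that $\cE(H+\ph)\ge\cE(H)$.
On the left and right columns this follows from \eqref{eq:column}, which is an equality for $H$.
On the bottom middle cell it follows by comparing $(3(H+\ph))\wedge1$ with $h$.
On the top middle cell, $\ph=0$.
By \eqref{eq:swap}, the claim implies $\cE(h-\ph)\le\cE(h)$.
Hence $\ph=0$, and $h\le H\le1/3$ on $\{y\le1/3\}$.
\end{proof}

\section{Energy measures along a midline}
We use the following form of the Hahn--Banach theorem.
\begin{enumerate}
\item[(HB)] If $\cE(f+\ph)\ge\cE(f)$ for all $\ph$ in a convex cone of $\cF(X)$, there is a continuous linear functional $\ell$ that is nonnegative on this cone and satisfies $\ell(\ph)\le\cE(f+\ph)-\cE(f)$ for all $\ph\in\cF(X)$.
\end{enumerate}
Let $X$ be either $K$ or $K\cup(K+(1,0))$.
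Let $\cM_n$ be the set of its $n$-cells that meet the line $\{y=1/2\}$, so that $\#\cM_n\le2^{n+1}$.
For $v\in\cF(X)$, put
\[
T_n(v)=\rho^{n/p}\sum_{Q\in\cM_n}\en v(Q)^{1/p'}.
\]

\begin{prop}\label{prop:midup}
If $v\in\cC(X)$ is harmonic in $U=X\cap\{0<y<1\}$, then $T_n(v)=O(n^{p'})$.
\end{prop}
\begin{proof}
Let $\tilde v=v\circ\sg$ and $g=v\vee\tilde v$.
Take $0\le\ph\in\cC_0(U)$ and put $f=g-\ph$.
The function $f\wedge v$ competes with $v$, and $(f\vee v)\wedge\tilde v$ competes with $\tilde v$.
Using \eqref{eq:swap} twice, we find
\[
\cE(f)\ge\cE(f\vee v)\ge\cE(f\vee v\vee\tilde v)=\cE(g).
\]
By (HB) and the Riesz representation theorem, there is a Radon measure $\lambda_1$ on $U$ such that
\begin{equation}\label{eq:riesz}
\cE(g)\le\cE(g+\ph)+\int|\ph|\,d\lambda_1,\qquad\ph\in\cC_0(U).
\end{equation}

Call a component $N$ of the union of the cells in $\cM_n$ an $n$-neck.
It consists of $|N|\in\{1,2\}$ cells and is attached to the rest of $X$ only along its top and bottom.
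Let $n\ge1$ and magnify $N$ to height one.
With $t=|y-1/2|$, divide $N$ into
\[
Z_1=\{t\le1/6\},\quad Z_2=\{1/6\le t\le1/3\},\quad Z_3=\{t\ge1/3\}.
\]
Note that $Z_1$ is the union of the $(n+1)$-necks in $N$.
Put $z_j=\en g(Z_j)$.
Since $g\circ\sg=g$, we may write $g=g(x,t)$.

We use two competitors.
The first equals $g(x,1/3-t)$ on $Z_1$ and $g$ elsewhere.
The second equals $g(x,2/3-t)$ on $Z_2$, $g(x,t+1/3)$ on $Z_1$, and $g$ elsewhere.
Both are continuous and are obtained cell by cell through reflection and folding, so they belong to $\cC(X)$.
By \eqref{eq:riesz} and Lemma~\ref{lem:null},
\[
z_1\le z_2+r,\qquad z_1+z_2\le2z_3+r,\qquad\text{where }r=\lambda_1(N)\osc(v,N).
\]
These inequalities imply $3z_1\le z_1+z_2+z_3+2r$.
The same argument for $-v$ treats $v\wedge\tilde v$, with a measure $\lambda_2$.
Adding the two results and using \eqref{eq:swap}, we obtain, with $\lambda=\lambda_1+\lambda_2$,
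\begin{equation}\label{eq:third}
\en v(Z_1)\le\tfrac13\en v(N)+\lambda(N)\osc(v,N).
\end{equation}

Let $N^-$ be the $(n-1)$-neck containing $N$.
It contains $Q^*$ for each cell $Q$ of $N$, so \eqref{eq:osc} gives $\osc(v,N)^p\le C\rho^{-n}\en v(N^-)$.
Define
\[
A_n=\rho^{n/p}\sum_{n\text{-necks }N}|N|^{1/p}\en v(N)^{1/p'}\ \ge\ T_n(v).
\]
The set $Z_1$ consists of $2|N|$ cells.
Hence H\"older's inequality and \eqref{eq:third} give
\begin{align*}
A_{n+1}&\le(2\rho)^{1/p}3^{-1/p'}A_n+C\sum_N\lambda(N)^{1/p'}\bigl(\rho^{n/p}\en v(N^-)^{1/p'}\bigr)^{1/p}\\
&\le A_n+C\lambda(\{1/3\le y\le2/3\})^{1/p'}A_{n-1}^{1/p},
\end{align*}
where we used \eqref{eq:rhoup}.
Thus $\bar A_n=\max_{j\le n}A_j$ satisfies $\bar A_n\le\bar A_1+Cn\bar A_n^{1/p}$, and the assertion follows.
\end{proof}

For a side $e$ of an $n$-cell of $K$, the union of the $(n+1)$-cells having the middle third of $e$ as a side is called an $n$-\emph{gate}.
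The gate is \emph{inner} if $e$ does not lie in the boundary of $[0,1]^2$.
We identify a gate with one of the two complexes $X$ above in such a way that $e$ becomes vertical.
An inner gate lies in $K^{\mathrm{int}}$, and its left and right ends lie on sides of holes.
Therefore, a function harmonic in $K^{\mathrm{int}}$ restricts to a function harmonic in $X\cap\{0<y<1\}$.

\begin{prop}\label{prop:midlow}
Let $u$ be tame, nonconstant and harmonic in $K^{\mathrm{int}}$.
Then $\limsup_{k\to\infty}T_k(u|_G)>0$ for some inner gate $G$.
\end{prop}
\begin{proof}
Take $\ell$ from (HB) for $u$ and the linear space $\cC_0(K^{\mathrm{int}})$.
Then $\ell$ vanishes on this space, and $\ell(u)\ge\cE(u)>0$.
Suppose that $\en\ph$ is carried by finitely many nonoverlapping cells $Q$.
Bounding $\cE(u+t\ph)$ by (E4) on each cell and letting $t\to0$, we get
\begin{equation}\label{eq:ell}
|\ell(\ph)|\le p\sum_Q\en u(Q)^{1/p'}\en\ph(Q)^{1/p}.
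\end{equation}

By \eqref{eq:interp} and (W), the functions $I_nu$ have bounded energy and converge weakly to $u$.
The energy of $I_nu$ is carried by the $n$-gates.
On each gate $G$, we have $I_nu=a_G+b_G\eta_0$ with constants $a_G,b_G$.
Here $\eta_k$ denotes the function that is a copy of $\eta$ on each cell of $\cM_k$, equals $0$ below these cells, and equals $1$ above them.
Replacing $\eta_0$ with $\eta_k$ on all inner $n$-gates changes $I_nu$ by an element of $\cC_0(K^{\mathrm{int}})$.
Hence \eqref{eq:ell} gives
\[
|\ell(I_nu)|\le C_n\sum_{\text{inner $n$-gates }G}T_k(u|_G)+p\,\en u(D_n)^{1/p'}\cE(I_nu)^{1/p},
\]
where $C_n$ does not depend on $k$ and $D_n$ is the $3^{-n}$-neighborhood of $K\setminus K^{\mathrm{int}}$.
If the assertion were false, then letting $k\to\infty$ and afterwards $n\to\infty$ would give $\ell(u)=0$, by Lemma~\ref{lem:null}.
\end{proof}

\section{Energy measures along a side of a hole}
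In this section, $U=K\cap((0,1)\times[0,1))$.
Test functions in $\cC_0(U)$ need not vanish on the bottom side.
If $u$ is harmonic in $K^{\mathrm{int}}$ and the bottom side of a cell $Q$ is a side of a hole, then $u\circ F_Q$ is harmonic in $U$.

Put $\Lambda_n=K\cap\{y\le3^{-n}\}$, and let $\cB_n$ be the set of $n$-cells in $\Lambda_n$.
For an interval $I$, let $\cB_n(I)$ consist of those contained in $I\times\R$.

\begin{lem}\label{lem:BV}
If $v$ is tame and harmonic in $U$, then $v(\cdot,0)$ has bounded variation on each interval $[a,b]\subset(0,1)$.
\end{lem}
\begin{proof}
Fix nondegenerate closed segments $J\subset(0,a)\times\{0\}$ and $J'\subset(b,1)\times\{0\}$.
In the graph formed by the corners and sides of the $n$-cells, give the side $zz'$ the length $|v(z)-v(z')|$.
Let $d_n$ be the resulting distance from the corners in $J$.
By tameness and \eqref{eq:interp}, $\cE(I_nd_n)$ is bounded.
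For large $n$, the function $I_nd_n$ vanishes on a fixed subsegment of $J$, so $\min_{J'}I_nd_n$ is bounded by Lemma~\ref{lem:trace}.
Hence there is $C_0$ such that, for all large $n$, the graph contains a path $\beta_n$ of length at most $C_0$ from $(0,a)\times\{0\}$ to $(b,1)\times\{0\}$.

Every component $G$ of a set $\{v>t\}$ meets $K\setminus U$.
Otherwise, subtracting $(v-t-\eps)^+\bone_G\in\cC_0(U)$ from $v$ would lower the energy for small $\eps>0$.
The same holds for $\{v<t\}$.

Let $a\le x_0<\dots<x_N\le b$.
To bound the variation, we may assume that the increments of $v_i=v(x_i,0)$ are nonzero and alternate in sign.
Choose a path $\gamma_i$ in $K$ from $(x_i,0)$ to $K\setminus U$ on which $v>v_i-\eps$ if $v_i$ is a peak, and $v<v_i+\eps$ if it is a valley.
For small $\eps$, the paths $\gamma_{i-1}$ and $\gamma_i$ are disjoint.

By planarity, $\gamma_i$ meets every path in the square from $(0,x_i)\times\{0\}$ to $(x_i,1)\times\{0\}$.
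Thus $\beta_n(s_0)\in\gamma_0$ for some $s_0$.
If $\beta_n(s_{i-1})\in\gamma_{i-1}$, follow $\gamma_{i-1}$ to this point and then follow the rest of $\beta_n$.
This path meets $\gamma_i$, so $\beta_n(s_i)\in\gamma_i$ for some $s_i>s_{i-1}$.
Consequently,
\[
\sum_{i=1}^N|v_i-v_{i-1}|\le C_0+2N\eps+2N\max_{w\in W_n}\osc(v,K_w).
\]
Let $n\to\infty$ and $\eps\to0$.
\end{proof}

\begin{lem}\label{lem:step}
For each $\eps>0$, there is an integer $L\ge2$ with the following property.
Let $P$ be the union of $2L+1$ consecutive cells of $\cB_n$ with central cell $Q$.
Let $P^*$ be the union of $R^*$ over these cells $R$, and suppose $P^*\subset U$.
If $v$ is harmonic in $U$, then
\[
\max_{Q\cap\Lambda_{n+1}}|v|\le\max_{P\cap\{y=0\}}|v|+\frac13\max_P|v|+\eps\max_{P^*}|v|.
\]
\end{lem}
\begin{proof}
Denote the first two maxima on the right by $a$ and $b$, and normalize the third to be one.
Magnify the cells to unit size.
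Let $g$ be the function on $P$ that is a copy of $a+bh$ on each cell, and put $w=(v-g)^+$.
Then $w$ vanishes on the top and bottom of $P$.
By \eqref{eq:swap} and the minimality of $h$, each cell $R$ of $P$ satisfies
\[
\Delta(R):=\en v(R)-\en{v-w}(R)=\en{g+w}(R)-\en g(R)\ge0.
\]
On the two end cells, replace $w$ with its minimum with a rotated copy of $\eta$ that vanishes on the outer side.
Extended by zero, the result is a test function for $v$.
The energies on the end cells are bounded by \eqref{eq:cacc}.
Thus the sum of $\Delta(R)$ over the other cells is at most a constant $C=C(p)$.
There are therefore cells $R_-$ and $R_+$, one on each side of $Q$, with $\Delta(R_\pm)\le C/(L-1)$.

We also have $\en{g+w/2}(R_\pm)\ge\en g(R_\pm)$ and $b\le1$.
By uniform convexity, $\en w(R_\pm)\to0$ as $L\to\infty$, uniformly in $v$.
Lemma~\ref{lem:trace} gives the same for the $L^p$-norm of $w$ on $R_\pm$.
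By \eqref{eq:holder}, the functions $w$ are equicontinuous, so $w<\eps$ on $R_\pm$ when $L$ is large.

Now $(w-\eps)^+$, restricted to the cells between $R_-$ and $R_+$, is itself a test function.
The numbers $\Delta(R)$ for these cells, formed with $g+\eps$ in place of $g$, are nonnegative and have a nonpositive sum.
By strict convexity, $(w-\eps)^+=0$ on $Q$.
Lemma~\ref{lem:potential} then gives $v\le a+b/3+\eps$ on $Q\cap\Lambda_{n+1}$.
The same applies to $-v$.
\end{proof}

\begin{prop}\label{prop:sideup}
If $v$ is tame and harmonic in $U$, and $I\subset(0,1)$ is a compact interval, then
\[
\limsup_{n\to\infty}\Bigl(\sum_{Q\in\cB_n(I)}\en v(Q)^{1/p}\Bigr)^{1/n}\le\rho^{1/p}.
\]
\end{prop}
\begin{proof}
Fix $\eps>0$ and take $L$ from Lemma~\ref{lem:step}.
For $x\in I$ and large $n$, let $M_n(x)$ be the maximum of $|v-v(x,0)|$ on
\[
\{(x',y)\in\Lambda_n\mid|x'-x|\le3L\cdot3^{-n}\}.
\]
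Let $\omega_n(x)$ be its maximum on the bottom side of this set.
Lemma~\ref{lem:step}, applied to $v-v(x,0)$, gives
\[
M_{n+1}(x)\le\omega_n(x)+\tfrac13M_n(x)+\eps M_{n-1}(x).
\]
By Lemma~\ref{lem:BV} and Fubini's theorem, $\int_I\omega_n\,dx=O(3^{-n})$.
Hence $s_n=3^n\int_IM_n\,dx$ satisfies $s_{n+1}\le s_n+9\eps s_{n-1}+O(1)$, so that $s_n=O((1+9\eps)^n)$.
If $Q\in\cB_n(I)$ and $(x,0)\in Q$, then $\osc(v,Q^*)\le2M_{n-1}(x)$.
By \eqref{eq:cacc}, the sum in the statement is at most $C\rho^{n/p}s_{n-1}$.
Since $\eps$ is arbitrary, the proof is complete.
\end{proof}

\begin{prop}\label{prop:layer}
If $v$ is harmonic in $U$ and $I\subset(0,1)$ is a compact interval, then there is $\theta<1/2$ such that
\[
\sum_{Q\in\cB_n(I)}\en v(Q)=O(\theta^n).
\]
\end{prop}
\begin{proof}
By Lebesgue's differentiation theorem, we can enlarge $I$ to $[x_0,x_1]\subset(0,1)$ so that
\begin{equation}\label{eq:ends}
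\en v(\{|x-x_i|\le r\})=O(r),\qquad i=0,1.
\end{equation}
Define a continuous nonnegative functional on $\cF$ by
\[
d(f)=\frac12\Bigl(\cE(f)-\cE\Bigl(\frac{f+f\circ\sg}2\Bigr)\Bigr)+\en f(\{1/3<y<1/2\}),
\]
and put
\[
e_n=\en v(\Lambda_n\cap(I\times\R)),\qquad D_n=\rho^n\sum_{Q\in\cB_n(I)}d(v\circ F_Q).
\]

On each $Q\in\cB_n(I)$, add $w=(f^\flat-f)/2$ to $f=v\circ F_Q$.
This replaces $f$ with $(f+f\circ\sg)/2$ on the lower half and leaves the upper half unchanged.
On the two adjacent cells $R\in\cB_n$, add $[w]_{c\chi}$ instead, where $c=\osc(v,R)$ and $\chi$ is a rotated copy of $\eta$ that vanishes on the outer side.
For large $n$, the total change belongs to $\cC_0(U)$.
The energies on these two cells are $O(3^{-n})$ by \eqref{eq:osc} and \eqref{eq:ends}.
The harmonicity of $v$ therefore gives
\begin{equation}\label{eq:half}
e_{n+1}+D_n\le\tfrac12e_n+O(3^{-n}).
\end{equation}

To improve the factor $1/2$, we first show that $f\in\cC(K)$ is constant if $d(f\circ F_R)=0$ for all $R\in\bigcup_{j\ge0}\cB_j$.
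By strict convexity, each such $f\circ F_R$ is $\sg$-invariant.
It is then constant on each of the two cells of the middle row.
These cells contain the top sides of the bottom left and bottom right children, on which $f$ is symmetric as well.
Hence $f(\cdot,0)$ is constant on the first third and on the last third of every triadic interval.
Considering the intervals centered at $1/2$, we see that $f(\cdot,0)$ is a constant $c_0$.
Thus $f=c_0$ on the middle row of each $R\in\cB_j$.
By symmetry, $\max_{\Lambda_j}|f-c_0|=\max_{\Lambda_{j+1}}|f-c_0|$ for all $j$.
Letting $j\to\infty$ gives $f\equiv c_0$.

Next, let $X$ be the union of $K$ and $K\pm(1,0)$.
We claim that there is $k\ge1$ such that every $f\in\cF(X)$ harmonic in $X\cap((-1,2)\times[0,1))$ satisfies
\begin{equation}\label{eq:defect}
\en f(\Lambda_1)\le\frac1{12}\en f(X)+k\sum_{j=1}^k\rho^j\sum_{R\in\cB_j}d(f\circ F_R).
\end{equation}
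If not, take a counterexample $f_k$ for each $k$, with mean zero and energy one.
By Lemmas~\ref{lem:trace} and~\ref{lem:compact}, a subsequence converges uniformly and in energy on the three cells of $\cB_1$.
The limit $f$ satisfies $\en f(\Lambda_1)\ge1/12$ and $d(f\circ F_R)=0$ for all $R\in\cB_j$, $j\ge1$.
By the preceding paragraph, $f$ is constant on these three cells, a contradiction.

Summing the rescaled inequality \eqref{eq:defect} over $\cB_n(I)$, we obtain
\begin{equation}\label{eq:quarter}
e_{n+1}\le\tfrac14e_n+k\sum_{j=1}^kD_{n+j}+O(3^{-n}).
\end{equation}
Put $a_n=2^ne_n$.
Up to errors $O((2/3)^n)$, inequality \eqref{eq:half} gives
\[
a_{n+k+1}\le a_{n+1}\quad\text{and}\quad2^{n+1}\sum_{j=1}^kD_{n+j}\le a_n-a_{n+k+1}.
\]
Together with \eqref{eq:quarter}, this yields
\[
(k+1)a_{n+k+1}\le(k+\tfrac12)a_n+O((2/3)^n).
\]
Hence $a_n$ decays exponentially.
\end{proof}

\begin{prop}\label{prop:sidelow}
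Let $u$ be tame, nonconstant and harmonic in $K^{\mathrm{int}}$.
After a rotation of the square, there are a cell $R$ whose bottom side is a side of a hole and a compact interval $I\subset(0,1)$ such that
\[
\liminf_{n\to\infty}\rho^{-n/p}\sum_{Q\in\cB_n(I)}\en{u\circ F_R}(Q)^{1/p}>0.
\]
\end{prop}
\begin{proof}
Suppose that $u$ is constant on the boundary of every hole.
Extend it continuously to $[0,1]^2$ by these constants.
By H\"older's inequality, tameness and \eqref{eq:rholow},
\[
\int_0^1\max_{x,x'}|u(x,y)-u(x',y)|^p\,dy\le3^{n(p-2)}\sum_{w\in W_n}\osc(u,K_w)^p\le C(8/9)^n.
\]
So $u$ is constant on horizontal lines, and likewise on vertical lines, a contradiction.

We can therefore choose $R$ and $0<x_0<x_1<1$ such that $f=u\circ F_R$ satisfies $f(x_0,0)\ne f(x_1,0)$.
Let $I$ contain $[x_0,x_1]$ in its interior.
By \eqref{eq:osc}, for large $n$,
\[
|f(x_1,0)-f(x_0,0)|\le C\rho^{-n/p}\sum_Q\en f(Q^*)^{1/p},
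\]
where $Q$ runs over the cells of $\cB_{n+1}$ that meet $[x_0,x_1]\times\{0\}$.
Each $Q^*$ is covered by at most two cells of $\cB_n(I)$, and each of these is used boundedly many times.
The assertion follows.
\end{proof}

\section{Mutual singularity}
We now let the exponent vary and indicate it in the notation and terminology.
The next lemma is the blow-up step, modeled on \cite{Hi05,Hi08,Hi13}.

\begin{lem}\label{lem:blowup}
Suppose that $\enp pf$ and $\enp qg$ are not mutually singular for some $f\in\cF_p$ and $g\in\cF_q$.
Then there are a $p$-tame function $u$ that is $p$-harmonic in $K^{\mathrm{int}}$ and a $q$-tame function $v$ that is $q$-harmonic in $K^{\mathrm{int}}$ such that $\enp pu=\enp qv\ne0$.
\end{lem}
\begin{proof}
Approximate $f$ and $g$ as in Lemma~\ref{lem:dense}.
Mutual singularity is preserved under limits in total variation, so one of the approximating pairs is not mutually singular.
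By Lemma~\ref{lem:null}, we can restrict this pair to a cell.
We may thus assume that $f$ is $p$-harmonic and $g$ is $q$-harmonic in $K^{\mathrm{int}}$.

Put $\nu=\enp pf$ and $\nu'=\enp qg$.
By the Lebesgue--Besicovitch differentiation theorem, there are $z\in K^{\mathrm{int}}$ and $c\in(0,\infty)$ such that the open discs $B_r$ centered at $z$ satisfy
\begin{equation}\label{eq:density}
\lim_{r\to0}\frac{|\nu'-c\nu|(B_r)}{\nu(B_r)}=0,\qquad\liminf_{r\to0}\frac{\nu(B_r)}{r^2}>0.
\end{equation}
The second property implies that $\nu(B_{9r})\le100\,\nu(B_r)$ for infinitely many $r=3^{-n}$.
For such $n$, one of the at most nine $n$-cells meeting $B_r$, say $Q_n$, satisfies
\[
Q_n^*\subset B_{9r}\quad\text{and}\quad\nu(B_{9r})\le900\,\nu(Q_n).
\]
Along a subsequence, $F_{Q_n}^{-1}$ magnifies $Q_n^*$ to a fixed complex.

Let $u_n$ and $v_n$ be the magnified functions $f$ and $g$, normalized to have mean zero on this complex and energy one on its central cell $K$.
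By \eqref{eq:density}, their energies on the complex are bounded, and $\enp p{u_n}-\enp q{v_n}\to0$ in total variation on $K$.
By Lemmas~\ref{lem:trace} and~\ref{lem:compact}, along a further subsequence, their restrictions to $K$ converge in $\cF_p$ and $\cF_q$, respectively.
The limits are harmonic in $K^{\mathrm{int}}$ for the respective exponents and have the same energy measure, of mass one.
Some cell contained in $K^{\mathrm{int}}$ has positive measure.
Restricting to it and normalizing again, we obtain tame functions $u$ and $v$ as required.
\end{proof}

We can now state and prove the main theorem.

\begin{thm}\label{thm:main}
Let $1<p<q<\infty$.
For all $f\in\cF_p$ and $g\in\cF_q$, the measures $\enp pf$ and $\enp qg$ on the Sierpinski carpet are mutually singular.
\end{thm}
\begin{proof}
Suppose not, and take $u$ and $v$ from Lemma~\ref{lem:blowup}.
When we magnify a cell or a gate, their energy measures remain proportional.
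After multiplying $v$ by a constant, we denote the common measure by $\mu$.
Put $t=q'/p'\in(0,1)$, so that
\[
\frac1{p'}=\frac t{q'}\qquad\text{and}\qquad\frac1p=\frac tq+(1-t).
\]

First consider the gate that Proposition~\ref{prop:midlow} provides for $u$.
By H\"older's inequality,
\[
\sum_{Q\in\cM_n}\mu(Q)^{1/p'}\le(2^{n+1})^{1-t}\Bigl(\sum_{Q\in\cM_n}\mu(Q)^{1/q'}\Bigr)^t.
\]
For some $c>0$, the left side is at least $c\rho_p^{-n/p}$ for infinitely many $n$.
By Proposition~\ref{prop:midup} for $v$, the last sum is $O(n^{q'}\rho_q^{-n/q})$.
Taking $n$th roots, we obtain
\begin{equation}\label{eq:first}
\rho_p^{1/p}\ge(1/2)^{1-t}\rho_q^{t/q}.
\end{equation}

Next consider the cell and the interval that Proposition~\ref{prop:sidelow} provides for $u$.
Again by H\"older's inequality,
\[
\sum_{Q\in\cB_n(I)}\mu(Q)^{1/p}\le\Bigl(\sum_{Q\in\cB_n(I)}\mu(Q)\Bigr)^{1-t}\Bigl(\sum_{Q\in\cB_n(I)}\mu(Q)^{1/q}\Bigr)^t.
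\]
For some $c>0$, the left side is at least $c\rho_p^{n/p}$ for large $n$.
Propositions~\ref{prop:sideup} and~\ref{prop:layer} for $v$ now give
\[
\rho_p^{1/p}\le\theta^{1-t}\rho_q^{t/q}
\]
for some $\theta<1/2$.
This contradicts \eqref{eq:first}.
\end{proof}

\section{Concluding remarks}
The theorem can be phrased in terms of minimal energy-dominant measures, that is, measures whose null sets are exactly the common null sets of all $\enp pf$.
Such a measure $\nu_p$ is obtained as a weighted sum of the energy measures of a countable dense subset of $\cF_p$.
By Theorem~\ref{thm:main}, the measures $\nu_p$, $1<p<\infty$, are pairwise singular.
In particular, any given $\sg$-finite measure on $K$ is singular with respect to $\nu_p$ for all but countably many $p$.

The proof uses only (E1)--(E5).
It therefore applies to every choice of the energies $\cE_p$ with these properties, and it requires neither their uniqueness nor their differentiability.

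The geometry of the standard carpet enters through a coincidence.
The midline meets $2^n$ cells of level $n$, while the energy in the $n$th layer along a hole decays strictly faster than $2^{-n}$.
For the full square, the corresponding quantities are $3^n$ and $3^{-n}$, and no contradiction arises.
We have not treated other generalized Sierpinski carpets.
The argument also does not decide whether $\nu_p$ and $\nu_q$ have different Hausdorff dimensions.

\end{document}
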